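\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{const}[lem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PGL}{PGL}

\title{Poincar\'e Duality and the Geography of Tropical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, all linear inequalities between the Hodge numbers of compact tropical manifolds which satisfy hard Lefschetz and weight-monodromy. We also deduce the Bogomolov--Miyaoka--Yau inequality for polarized tropical surfaces from Poincar\'e duality, and prove it in every characteristic for surfaces which degenerate semistably to a union of rational surfaces. In both cases a correction term remains when the Albanese image is a curve of genus at least two.
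\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tropical cohomology, due to Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ}, assigns vector spaces $H^{p,q}(X)$ to a polyhedral space $X$. If $X$ is the smooth tropical limit of a family of complex projective varieties, their dimensions $h^{p,q}$ are the Hodge numbers of the family. Jell, Shaw and Smacka computed these spaces with superforms and proved Poincar\'e duality for tropical manifolds \cite{JSS}. They asked when the symmetry $h^{p,q}=h^{q,p}$ holds. Amini and Piquerez established it for smooth projective tropical varieties, by proving the hard Lefschetz and weight-monodromy theorems \cite{AP}. We call a compact connected tropical manifold with these two properties a \emph{Lefschetz manifold} (see Definition \ref{def:lef}).

This paper is about the next question, namely which inequalities the numbers $h^{p,q}$ obey. For $0\le q\le p$ and $p+q\le n$ put
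\[
m^{p,q}=h^{p,q}-h^{p-1,q-1}-h^{p+1,q-1}+h^{p,q-2},
\]
where terms with a negative index are zero.

\begin{introthm}\label{thm:cone}
A linear form in the numbers $h^{p,q}$ is non-negative on all $n$-dimensional Lefschetz manifolds if and only if it is a non-negative combination of the $m^{p,q}$, modulo the symmetries $h^{p,q}=h^{q,p}=h^{n-p,n-q}$.
\end{introthm}

The inequalities $m^{p,q}\ge0$ are formal. The content is that there are no others, even in the middle degree. The extremal manifolds are products of projective spaces, toric surfaces and quotients of Bruhat--Tits buildings.

Our second subject is the Bogomolov--Miyaoka--Yau inequality $c_1^2\le 3c_2$. By Noether's formula it can be written $c_2\ge3\chi(\mathcal O)$. The tropical counterparts of $c_2$ and $\chi(\mathcal O)$ are $e(X)=\sum(-1)^{p+q}h^{p,q}$ and the topological Euler characteristic $\chi(X)=\sum(-1)^qh^{0,q}$. Polarized surfaces (see Definition \ref{def:pol}) include the smooth projective ones of \cite{AP}.

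\begin{introthm}\label{thm:trop}
Let $X$ be a polarized tropical surface. If $h^{1,0}\le 1$, or if the wedge product $H^{1,0}\times H^{1,0}\to H^{2,0}$ is non-zero, then
\[
e(X)\ge 3\chi(X).
\]
Otherwise $e(X)\ge3\chi(X)-(h^{1,0}-1)$.
\end{introthm}

The proof uses Poincar\'e duality and the Hodge index theorem, and no K\"ahler--Einstein metric. It therefore carries over to degenerating algebraic surfaces in any characteristic.

\begin{introthm}\label{thm:alg}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field. Let $X$ be a smooth geometrically connected surface over its fraction field, with a projective strictly semistable model whose special fibre has rational irreducible components. Then
\[
c_1^2(X)\le 3c_2(X),
\]
unless the Albanese variety has dimension $q\ge2$ and the Albanese image of $X$ is a curve. In that case $c_1^2(X)\le3c_2(X)+4(q-1)$.
\end{introthm}

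Both bounds are attained, the first by quotients of Drinfeld's two-dimensional symmetric space \cite{Mum}, the second by the product of $\mathbb P^1$ with a Mumford curve. In positive characteristic the inequality $c_1^2\le3c_2$ fails for some surfaces of general type \cite{Szp,Eas}. Langer proved it under a hypothesis of liftability modulo $p^2$ \cite{Lan}. Theorem \ref{thm:alg} assumes no lifting.

Finally we return to the question of \cite{JSS}. Proposition \ref{prop:asym} gives a branched double cover of a product of two tropical rational curves which has Poincar\'e duality on every open subset, but has $h^{1,0}=0$ and $h^{0,1}=1$. So duality, even together with a finite map to a projective tropical manifold, does not imply symmetry.

For complex manifolds, the linear relations between Hodge numbers were found by Kotschick and Schreieder \cite{KS}, and the inequalities below the middle degree by Schreieder \cite{Sch}. Theorem \ref{thm:cone} poses their question tropically. The closest predecessor of Theorem \ref{thm:alg} known to us is the work of Calabri, Ciliberto, Flamini and Miranda \cite{CCFM}. Following Zappa, they bound $c_1^2$ for complex surfaces which degenerate to unions of planes. We use the classical formulas for the invariants of a degeneration \cite{Per} and a Hodge index theorem on its dual complex, as in \cite{Car}. Lemma \ref{lem:cdf} adapts the Castelnuovo--de Franchis argument. For a single line arrangement, the logarithmic inequality $\bar c_1^2\le 3\bar c_2$ is equivalent to the de Bruijn--Erd\H{o}s theorem \cite{EFU}. Other results on Chern numbers of matroids and on Euler characteristics of tropical varieties appear in \cite{CL,HSWW}.

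These results fall short of a full tropical analogue of Yau's theorem. We do not prove the Miyaoka--Yau inequality in dimension at least three. We do not know whether the correction terms in Theorems \ref{thm:trop} and \ref{thm:alg} can be dropped for surfaces of general type. Also, the extremal manifolds for Theorem \ref{thm:cone} are given by charts, and we do not embed them in a tropical projective space.

The paper is organized as follows. Section \ref{sec:mono} introduces the monodromy operator on superforms. Section \ref{sec:cone} proves Theorem \ref{thm:cone}. Section \ref{sec:surf} treats surfaces and contains the proofs of Theorems \ref{thm:trop} and \ref{thm:alg} and the asymmetric example.

\section{The monodromy operator}\label{sec:mono}

We use the terminology of \cite{JSS}. All tropical spaces are pure dimensional with weights one, and $H^{p,q}(X)$ is the $d''$-cohomology of superforms. It equals $H^q(X,\mathcal F^p)$, where $\mathcal F^p$ is the sheaf of closed $(p,0)$-forms; such forms have constant coefficients on each polyhedron. If $X$ is a compact tropical manifold of dimension $n$, then by \cite[Theorem 2]{JSS} integration gives isomorphisms
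\[
H^{p,q}(X)\cong H^{n-p,n-q}(X)^*
\]
for all $p,q$. In particular these spaces are finite dimensional.

\subsection{Definition}

Superforms on an open subset of $\R^r$ form the free graded-commutative algebra over the smooth functions on the odd generators $d'x_i$ and $d''x_i$.

\begin{defn}
The \emph{monodromy operator} $N$ is the even derivation which kills smooth functions and satisfies $N(d'x_i)=d''x_i$ and $N(d''x_i)=0$. We write $J$ for the algebra involution which fixes functions and exchanges $d'x_i$ with $d''x_i$.
\end{defn}

Both operators commute with affine pullbacks, so they are defined on every polyhedral space. The operator $N$ is due to Liu \cite{Liu}. On cohomology it agrees up to sign with the eigenwave of Mikhalkin and Zharkov \cite{MZ}, see \cite{Jel}.

\begin{lem}\label{lem:N}
The operator $N$ commutes with $d''$, and $N^p\eta=p!\,J\eta$ for every $(p,0)$-form $\eta$. On a compact tropical space we have $\int N\alpha\wedge\beta=-\int\alpha\wedge N\beta$.
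\end{lem}

\begin{proof}
The commutator of $N$ and $d''$ is a derivation which vanishes on functions and on the generators. The second statement follows from the Leibniz rule. For the third, $\alpha\wedge\beta$ has bidegree $(n+1,n-1)$, where $n$ is the dimension. So it is zero, and so is $N(\alpha\wedge\beta)$.
\end{proof}

\subsection{Positivity}

\begin{lem}\label{lem:pos}
Let $X$ be a compact tropical manifold of dimension $n$. Then
\[
\langle\eta,\eta'\rangle=(-1)^{n(n-1)/2}\int_X\eta\wedge J\eta'
\]
is a scalar product on $H^{n,0}(X)$, and $N^n\colon H^{n,0}(X)\to H^{0,n}(X)$ is an isomorphism.
\end{lem}

\begin{proof}
On a facet with lattice coordinates $x_i$, let $f$ and $f'$ be the coefficients of $d'x_1\wedge\dots\wedge d'x_n$ in $\eta$ and $\eta'$. The facet contributes $\int ff'$ to $\langle\eta,\eta'\rangle$, which proves the first claim. Hence $N^n=n!\,J$ is injective on $H^{n,0}(X)$. Source and target have the same dimension by Poincar\'e duality.
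\end{proof}

\section{Linear inequalities}\label{sec:cone}

We first derive the inequalities of Theorem \ref{thm:cone}. We then construct manifolds which approach every extremal ray of the cone they define.

\subsection{Lefschetz manifolds}

\begin{defn}\label{def:lef}
A compact connected tropical manifold $X$ of dimension $n$ is a \emph{Lefschetz manifold} if there is a class $\omega\in H^{1,1}(X)$ with $N\omega=0$ such that the maps
\[
\omega^{n-p-q}\colon H^{p,q}\to H^{n-q,n-p}\quad(p+q\le n),\qquad
N^{p-q}\colon H^{p,q}\to H^{q,p}\quad(p\ge q)
\]
are isomorphisms.
\end{defn}

Rationally triangulable smooth projective tropical varieties are Lefschetz manifolds \cite{AP}. A product of Lefschetz manifolds is again one. Indeed, by the K\"unneth formula \cite{GS} its cohomology is the tensor product of the cohomologies of the factors. Both operators act on it as sums of the operators of the factors, and a tensor product of $\mathfrak{sl}_2$-modules is an $\mathfrak{sl}_2$-module.

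We record the Hodge numbers in the Laurent polynomial
\[
P_X(s,t)=\sum_{p,q}h^{p,q}\,s^{p+q-n}\,t^{q-p},
\]
which is multiplicative in products. Put $[a]_s=s^{-a}+s^{-a+2}+\dots+s^a$.

\begin{prop}\label{prop:m}
For a Lefschetz manifold $X$ all $m^{p,q}$ are non-negative, and
\[
P_X=\sum_{0\le q\le p,\ p+q\le n}m^{p,q}\,[n-p-q]_s\,[p-q]_t .
\]
\end{prop}

\begin{proof}
The polynomial $P_X$ is invariant under $s\mapsto s^{-1}$ and under $t\mapsto t^{-1}$. The products $[a]_s[b]_t$ are a basis of the invariant polynomials. If $c_{i,j}$ is the coefficient of $s^{-i}t^{-j}$ in $P_X$, then the coefficient of $[a]_s[b]_t$ is $c_{a,b}-c_{a+2,b}-c_{a,b+2}+c_{a+2,b+2}$. This gives the expansion.

For $p+q\le n$ let $H_0^{p,q}$ be the kernel of $\omega^{n-p-q+1}$ on $H^{p,q}$. It has dimension $h^{p,q}-h^{p-1,q-1}$. Since $N\omega=0$, the operator $N$ maps $H_0^{p+1,q-1}$ to $H_0^{p,q}$. For $p\ge q$ this map is injective, because $N^{p-q+2}$ is injective on $H^{p+1,q-1}$. Its cokernel has dimension $m^{p,q}$.
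\end{proof}

\subsection{Quotients of buildings}

Let $K$ be a finite extension of $\Q_p$ with uniformizer $\pi$ and residue field of order $\kappa$. For $d\ge1$ let $\mathcal B$ be the building of $\PGL_{d+1}(K)$. Its points are the additive norms $\nu$ on $K^{d+1}$ modulo constants, where $\nu(\pi v)=\nu(v)+1$. Its vertices are the homothety classes of lattices.

\begin{const}
A point in the open star of the vertex $[L]$ has a representative with $0\le\nu<1$ on $L\setminus\pi L$. It induces a function $w$ on the projective space of $L/\pi L$ whose superlevel sets are subspaces. This identifies the open star with the open subset $\{\max w-\min w<1\}$ of the Bergman fan of that projective space.

For every vector $v\neq0$, the function $\nu(v)$ on the star differs from a coordinate of $w$ by a constant. So the transition maps are integral affine, and $\mathcal B$ is a tropical manifold on which $\PGL_{d+1}(K)$ acts. For a torsion-free cocompact lattice $\Gamma$ we put $B_\Gamma=\Gamma\backslash\mathcal B$.
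\end{const}

The cohomology of $B_\Gamma$ can be read off from known results. The stalks of $\mathcal F^\bullet$ are the Orlik--Solomon algebras of the local matroids \cite{Zha}, generated by the differentials of the functions $\nu(v)-\nu(v')$. Thus, up to a change of coefficient field, $\mathcal F^p$ is de Shalit's coefficient system $A^p$ on $\mathcal B$. This system is acyclic, and its global sections are the $p$-th de Rham cohomology of Drinfeld's symmetric space \cite{dS,GK}. The cohomology of $\Gamma$ with these coefficients was computed by Schneider and Stuhler \cite[\S5]{SS}. The result is
\begin{equation}\label{eq:SS}
h^{p,q}(B_\Gamma)=\delta_{p,q}+\mu\,\delta_{p+q,d},\qquad\text{that is,}\qquad P_{B_\Gamma}=[d]_s+\mu\,[d]_t,
\end{equation}
where $\mu=\dim H^d(\Gamma,\R)$.

Torsion-free cocompact lattices exist \cite{BH}. They are residually finite, and their Euler characteristic $1+(-1)^d\mu$ is non-zero \cite{Ser}. So $\mu$ becomes arbitrarily large on subgroups of finite index.

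\begin{prop}\label{prop:building}
The space $B_\Gamma$ is a Lefschetz manifold.
\end{prop}

\begin{proof}
Let $p>q$. By \eqref{eq:SS} the spaces $H^{p,q}$ and $H^{q,p}$ vanish unless $p+q=d$, and then they have dimension $\mu$. In that case the isomorphism $N^d$ of Lemma \ref{lem:pos} has rank $\mu$ and factors through $N^{p-q}\colon H^{p,q}\to H^{q,p}$. So the latter is an isomorphism. By \eqref{eq:SS} it remains to find $\omega\in H^{1,1}$ with $N\omega=0$ and $\omega^d\ne0$.

Suppose $d=2$. By Lemmas \ref{lem:N} and \ref{lem:pos}, the intersection form is non-degenerate on $NH^{2,0}$, and the orthogonal complement of this subspace is $\ker N$. The complement is a line, and any generator of it will do.

For $d\ne2$ we have $H^{0,2}=0$, so $N\omega=0$ is automatic. For a lattice $L$ let $x_L(\nu)$ be the Haar average of $\nu$ over $L\setminus\pi L$. The differences $x_L-x_{L'}$ are locally affine on $\mathcal B$, and their differentials depend only on the two vertices. Choose a smooth $\Gamma$-invariant partition of unity $(\rho_L)$ subordinate to the open stars, and put
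\[
\omega=\sum_{[L]}d'(x_L-x_{L_0})\wedge d''\rho_L .
\]
This closed form does not depend on $L_0$, so it descends to $B_\Gamma$.

Consider a chamber $L_0\supset\dots\supset L_d\supset L_{d+1}=\pi L_0$. Let $t_j$ be the value of $\nu$ on $L_j\setminus L_{j+1}$. Up to additive constants,
\[
x_{L_i}=C\sum_{m=0}^d\kappa^{-m}t_{i+m},
\]
with indices modulo $d+1$ and $C>0$. The eigenvalues of this circulant matrix are $C(1-\kappa^{-d-1})/(1-\zeta/\kappa)$ with $\zeta^{d+1}=1$, and none is zero. So the functions $x_{L_i}-x_{L_0}$ for $1\le i\le d$ are affine coordinates on the chamber, and
\[
\omega^d=d!\prod_{i=1}^d d'(x_{L_i}-x_{L_0})\wedge d''\rho_{L_i}.
\]
The map $(\rho_{L_0},\dots,\rho_{L_d})$ from the chamber to the standard simplex preserves faces, hence has degree one. Therefore the integral of $\omega^d$ over the chamber is non-zero and independent of the partition of unity. Since $\PGL_{d+1}(K)$ is transitive on chambers, all chambers contribute the same amount. Thus $\int\omega^d\ne0$.
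\end{proof}

\subsection{The cone of Hodge numbers}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By the proof of Proposition \ref{prop:m}, the $m^{p,q}$ are linear coordinates on the space of arrays with the two symmetries. They are non-negative on Lefschetz manifolds. Suppose that $\sum\lambda_{p,q}m^{p,q}\ge0$ on all Lefschetz manifolds of dimension $n$. We must show that each $\lambda_{p,q}$ is non-negative.

Fix $(p,q)$ and put $a=n-p-q$ and $b=p-q$, so that $n=a+b+2q$. Let $S$ be a smooth projective tropical toric surface whose fan has $r+3$ rays. Smooth projective tropical toric varieties have the Hodge numbers of their complex counterparts \cite{IKMZ}. Hence $P_S=[2]_s+r$ and $P_{\T P^a}=[a]_s$. If $b>0$, take $B_\Gamma$ of dimension $b$ and consider the Lefschetz manifold $X=\T P^a\times B_\Gamma\times S^q$. Then
\[
\frac{P_X}{\mu\, r^q}=[a]_s\Bigl([b]_t+\frac{[b]_s}{\mu}\Bigr)\Bigl(1+\frac{[2]_s}{r}\Bigr)^q\longrightarrow[a]_s[b]_t
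\]
as $\mu,r\to\infty$. If $b=0$, omit the factor $B_\Gamma$ and the division by $\mu$. In the limit $m^{p,q}=1$ and all other coordinates vanish. So $\lambda_{p,q}\ge0$.
\end{proof}

\section{Surfaces}\label{sec:surf}

For surfaces Theorem \ref{thm:cone} gives $h^{1,1}\ge h^{2,0}+1$, while $e\ge3\chi$ amounts to $h^{1,1}\ge h^{2,0}+h^{1,0}+1$. The missing classes are supplied by a lemma in linear algebra. We apply it first to tropical surfaces and then to algebraic ones.

\subsection{A lemma of Castelnuovo--de Franchis type}

\begin{lem}\label{lem:cdf}
Let $\Omega,W,P$ be finite dimensional real vector spaces, with a scalar product on $W$ and a symmetric bilinear form on $P$. Let $\wedge\colon\Omega\times\Omega\to W$ be alternating bilinear, let $c\colon\Omega\times\Omega\to P$ be symmetric bilinear, and let $h\in P$. Assume that
\begin{enumerate}
\item $\langle a\wedge a',b\wedge b'\rangle-\langle a\wedge b,a'\wedge b'\rangle+\langle a\wedge b',a'\wedge b\rangle=0$;
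\item $c(a,a)\cdot c(b,b)=\|a\wedge b\|^2$;
\item $h^2>0$, the form is negative definite on $h^\perp$, and $h\cdot c(a,a)\neq0$ for $a\ne0$.
\end{enumerate}
If $\dim\Omega\le1$ or if $\wedge$ is non-zero, then $\dim P\ge\dim\Omega+1$. Otherwise $\dim P\ge2$.
\end{lem}

\begin{proof}
The case $\Omega=0$ is clear, so let $0\ne\theta\in\Omega$. By (2) we have $c(\theta+ta,\theta+ta)^2=0$. The coefficients of $t$ and $t^2$ give
\[
c(\theta,\theta)\cdot c(\theta,a)=0,\qquad c(\theta,a)^2=-\tfrac12\|\theta\wedge a\|^2 .
\]
The first identity and (3) show that $h\notin c(\theta,\Omega)$. Hence $\dim P\ge1+\dim c(\theta,\Omega)\ge2$. By the second identity, $c(\theta,\cdot)$ is injective as soon as the kernel of $\theta\wedge\cdot$ is $\R\theta$. It remains to find such a $\theta$ when $\wedge\ne0$.

By (3), two non-zero isotropic vectors of $P$ are orthogonal only if they are proportional. By (2), the relation $a\wedge b=0$ is therefore transitive on $\Omega\setminus\{0\}$.

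Choose $\theta$ such that $\theta\wedge\Omega$ has maximal dimension, and let $\theta\wedge a=0$. We claim that $b\wedge a\in\theta\wedge\Omega$ for all $b$. If not, take a basis $\theta\wedge b_i$ of $\theta\wedge\Omega$. For small $t\ne0$ the vectors $(\theta+tb)\wedge b_i$ and $t^{-1}(\theta+tb)\wedge a=b\wedge a$ are then independent, which contradicts maximality.

So $\theta\wedge b\mapsto a\wedge b$ is an endomorphism of $\theta\wedge\Omega\neq 0$. It is well defined by transitivity, and self-adjoint by (1) with $a'=\theta$. Thus it has a real eigenvalue $\lambda$. This means that there is $b$ with $\theta\wedge b\ne0$ and $(a-\lambda\theta)\wedge b=0$. As also $(a-\lambda\theta)\wedge\theta=0$, transitivity forces $a=\lambda\theta$.
\end{proof}

\subsection{Tropical surfaces}

Let $X$ be a compact connected tropical manifold of dimension two, and let $P$ be the kernel of $N$ on $H^{1,1}(X)$, with the intersection form.

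\begin{prop}\label{prop:defect}
We have $e(X)-3\chi(X)=(\dim P-h^{1,0}-1)+(h^{0,1}-h^{1,0})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pos} the map $N\colon H^{1,1}\to H^{0,2}$ is surjective, so $h^{1,1}=h^{0,2}+\dim P$. Poincar\'e duality gives $e(X)=2-2h^{1,0}-2h^{0,1}+2h^{0,2}+h^{1,1}$. Now subtract $3\chi(X)=3-3h^{0,1}+3h^{0,2}$.
\end{proof}

\begin{defn}\label{def:pol}
The surface $X$ is \emph{polarized} if there is $\omega\in P$ such that $\omega^2>0$, the intersection form is negative definite on $\omega^\perp\subset P$, and $\int\omega\wedge a\wedge Na\ne0$ for all non-zero $a\in H^{1,0}(X)$.
\end{defn}

These conditions follow from the Hodge--Riemann relations in bidegrees $(0,0)$, $(1,1)$ and $(1,0)$. So they hold for rationally triangulable smooth projective tropical surfaces \cite{AP}.

\begin{proof}[Proof of Theorem \ref{thm:trop}]
Take $\Omega=H^{1,0}(X)$ and $h=\omega$, and let $W=H^{2,0}(X)$ with the scalar product of Lemma \ref{lem:pos}. Put
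\[
c(a,b)=\tfrac12(a\wedge Ja'+b\wedge Jb'),\qquad\text{where } a'=b,\ b'=a .
\]
Then $2Nc(a,b)=Ja\wedge Jb+Jb\wedge Ja=0$, so $c$ has values in $P$.

Condition (1) of Lemma \ref{lem:cdf} holds on each facet, where it is the Pl\"ucker relation for four covectors on a plane. Condition (2) follows from $a\wedge Ja\wedge b\wedge Jb=-(a\wedge b)\wedge J(a\wedge b)$. Condition (3) is Definition \ref{def:pol}. That definition also shows that $N$ is injective on $H^{1,0}$, so $h^{0,1}\ge h^{1,0}$. The theorem now follows from Lemma \ref{lem:cdf} and Proposition \ref{prop:defect}.
\end{proof}

\subsection{Degenerations to rational surfaces}

We keep the assumptions of Theorem \ref{thm:alg}. Let $Y_1,\dots,Y_v$ be the components of the special fibre $Y$, and let $\Delta$ be its dual complex. The $e$ edges of $\Delta$ are the irreducible double curves $C$, and its $f$ triangles are the triple points $T$. If $C\subset Y_i\cap Y_j$ contains $t_C$ triple points, then its self-intersections on $Y_i$ and $Y_j$ satisfy the triple point formula
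\begin{equation}\label{eq:triple}
C_i^2+C_j^2=-t_C .
\end{equation}

Let $V=\bigoplus_i\NS(Y_i)_\R$, with the sum of the intersection forms, and let $h=(h_i)\in V$ be the class of a relatively ample line bundle. For a real $1$-cochain $a$ on $\Delta$ define $\partial a\in V$ by
\[
(\partial a)_i=\sum_{C\subset Y_i}a(C)\,[C],
\]
where the edges are oriented away from $i$. Put $\Omega=\ker\partial$ and $Q=(\operatorname{im}\partial)^\perp$. Thus $Q$ consists of the tuples $(\xi_i)$ with $\xi_i\cdot C=\xi_j\cdot C$ for all $C\subset Y_i\cap Y_j$.

For a $0$-cochain $\phi$, the class $\partial d\phi$ is the restriction of the divisor $\sum\phi_jY_j$. So these classes form a subspace $V_0\subset Q\cap Q^\perp$. We put $P=Q/V_0$.

\begin{lem}\label{lem:index}
We have $\dim V_0=v-1$, and the form on $P$ is negative definite on $h^\perp$. The elements of $\Omega$ are cocycles, and $\Omega\to H^1(\Delta,\R)$ is an isomorphism.
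\end{lem}

\begin{proof}
The map $\phi\mapsto(h_i\cdot(\partial d\phi)_i)_i$ is, up to sign, the Laplacian of a connected graph with the positive weights $h\cdot C$. Its kernel consists of the constants, and its image of the vectors with sum zero. This gives $\dim V_0=v-1$ and shows that $\Omega$ contains no non-zero coboundary. It also shows that any $\xi\in V$ with $\xi\cdot h=0$ can be changed by an element of $V_0$ so that $\xi_i\cdot h_i=0$ for every $i$. The Hodge index theorem on the $Y_i$ then gives the definiteness.

Let $a_1,a_2,a_3$ be the values of a cochain $a$ on the cyclically oriented edges of a triangle. By \eqref{eq:triple},
\[
(\partial a)^2=-\sum_T\bigl(a_1^2+a_2^2+a_3^2+2a_1a_2+2a_2a_3+2a_3a_1\bigr)=-\sum_T da(T)^2 .
\]
So elements of $\Omega$ are cocycles. Conversely let $a$ be a cocycle. Since $h\in Q$, we have $\partial a\cdot h=0$. After adding a coboundary we may assume $(\partial a)_i\cdot h_i=0$ for all $i$. Then $(\partial a)^2=0$ implies $\partial a=0$.
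\end{proof}

For $a,b\in\Omega$ and an oriented triangle $T$, put $(a\wedge b)(T)=a_1b_2-a_2b_1$. This cochain represents twice the cup product. Define $c(a,b)\in V$ by
\[
c(a,b)_i=\sum_{C\subset Y_i}a(C)\,b(C)\,[C].
\]

\begin{lem}\label{lem:c}
We have $c(a,b)\in Q$ and $c(a,a)\cdot c(b,b)=2\sum_T(a\wedge b)(T)^2$. Moreover $h\cdot c(a,a)>0$ for $a\neq 0$.
\end{lem}

\begin{proof}
For the first claim we may take $a=b$. Fix $C\subset Y_i\cap Y_j$, and let $\alpha$ be the value of $a$ on $C$ oriented from $i$ to $j$. For a triple point $T\in C$ let $a_T$ be the value of $a$ on the other edge of $T$ leaving $i$. The value on the other edge leaving $j$ is then $a_T-\alpha$. From $(\partial a)_i\cdot C=0$ we get $\sum_Ta_T=-\alpha C_i^2$. Using \eqref{eq:triple},
\begin{align*}
c(a,a)_j\cdot C&=\alpha^2C_j^2+\sum_T(a_T-\alpha)^2=\alpha^2(C_j^2+t_C+2C_i^2)+\sum_Ta_T^2\\
&=\alpha^2C_i^2+\sum_Ta_T^2=c(a,a)_i\cdot C .
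\end{align*}

Again by \eqref{eq:triple}, a triangle contributes
\[
\Bigl(\sum_ka_k^2\Bigr)\Bigl(\sum_kb_k^2\Bigr)-2\sum_ka_k^2b_k^2
\]
to $c(a,a)\cdot c(b,b)$. Substituting $a_3=-a_1-a_2$ and $b_3=-b_1-b_2$ turns this into $2(a_1b_2-a_2b_1)^2$. Finally $h\cdot c(a,a)=2\sum_Ca(C)^2\,(h\cdot C)$.
\end{proof}

\begin{lem}\label{lem:alb}
The Albanese variety of $X$ has dimension $\dim\Omega$. If $\wedge$ vanishes on $\Omega$, then the Albanese image of $X$ has dimension at most one.
\end{lem}

\begin{proof}
Let $H^1$ be the first $\ell$-adic cohomology group of the geometric generic fibre, with $\ell$ invertible in $R$. Since the $Y_i$ are rational, the weight spectral sequence \cite{RZ,Nak} gives an exact sequence
\[
0\to H^1(\Delta,\Q_\ell)\to H^1\to\Omega_{\Q_\ell}(-1)\to0 ,
\]
where $\Omega_{\Q_\ell}$ is the kernel of $\partial$ on $\ell$-adic cochains. The monodromy $N$ is induced by the natural map $\Omega\to H^1(\Delta)$. By Lemma \ref{lem:index} we get $\dim H^1=2\dim\Omega$ and $\ker N=\operatorname{im}N=H^1(\Delta,\Q_\ell)$. This proves the first claim.

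A polarization of the Albanese variety gives a non-degenerate element $\Theta\in\bigwedge^2H^1$ killed by $N$. For the associated symplectic form, $\ker N$ is the orthogonal complement of $\operatorname{im}N$, hence is Lagrangian. So $\Theta=\sum x_k\wedge y_k$ with $y_k\in H^1(\Delta,\Q_\ell)$. If $\wedge$ vanishes on $\Omega$, then all cup products $y_ky_l$ vanish. The pullback of $\Theta$ to $X$ then has square zero, so the Albanese image is not a surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $g_C$ be the genus of $C$. A rational surface has $\chi(\mathcal O)=1$, and its Euler number is its Picard number plus two. Flatness and the weight spectral sequence therefore give
\[
\chi(\mathcal O_X)=v-\sum_C(1-g_C)+f,\qquad
c_2(X)=\dim V+2v-4\sum_C(1-g_C)+3f .
\]
We have $\dim Q=\dim V-e+\dim\Omega$, and $\dim P=\dim Q-v+1$ by Lemma \ref{lem:index}. With Noether's formula this yields
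\[
\tfrac14\bigl(3c_2-c_1^2\bigr)=c_2-3\chi(\mathcal O_X)=\dim P-\dim\Omega-1+\sum_Cg_C .
\]

Let $W$ be the space of $2$-cochains with $\|u\|^2=2\sum_Tu(T)^2$. Condition (1) of Lemma \ref{lem:cdf} is the Pl\"ucker relation on each triangle. Conditions (2) and (3) follow from Lemmas \ref{lem:index} and \ref{lem:c}. By Lemma \ref{lem:alb} we have $q=\dim\Omega$. So the right-hand side is non-negative, unless $q\ge2$ and $\wedge=0$. In that case it is at least $1-q$, and the Albanese image is a curve.
\end{proof}

\begin{rem}
A finite covering of $\Delta$ induces an \'etale covering of $X$ which again satisfies the assumptions of Theorem \ref{thm:alg}. So $c_1^2\le3c_2$ holds as soon as one such covering has a two-dimensional Albanese image.
\end{rem}

\subsection{Duality without symmetry}

We end with an example showing that the symmetry $h^{p,q}=h^{q,p}$ needs more from the local models than Poincar\'e duality.

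\begin{const}
Let $I=\{1,2\}\times\{\pm1\}$ and $H=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Define a symmetric matrix $A$ of signs, indexed by $I$, by $A_{(a,s),(b,t)}=stH_{ab}$. Its kernel $Z\subset\R^I$ is the plane of functions which do not depend on the sign. Let $Z_0\subset\R^I$ be the space of functions with sum zero.

Let $\Gamma_1$ and $\Gamma_2$ be smooth compact tropical trees whose leaves are infinite. The tree $\Gamma_1$ has two four-valent vertices joined by a bounded edge, and $\Gamma_2$ has one four-valent vertex. Label the edges at each vertex by $I$, so that the bounded edge has the same label at both ends. The product $\Gamma_1\times\Gamma_2$ is divided into rectangles, each with a label $(i,j)\in I^2$.

Take two copies, indexed by $\epsilon=\pm1$, of each rectangle and of each side not at infinity. Keep one copy of each of the two finite vertices. Attach copy $\epsilon$ of a rectangle to copy $\epsilon$ of its side parallel to $\Gamma_1$, and to copy $\epsilon A_{ij}$ of each side parallel to $\Gamma_2$. The result is a double cover $X\to\Gamma_1\times\Gamma_2$ branched at two points.

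Away from these points we pull back the tropical structure. At a branch point, let $x,y\ge0$ be the coordinates on copy $\epsilon$ of the rectangle with label $(i,j)$. Consider the functions
\[
w_i\,x,\quad w_j\,y\quad(w\in Z_0),\qquad \epsilon u_i\,x,\quad\epsilon A_{ij}u_j\,y\quad(u\in Z).
\]
They are affine away from the branch point, since their slopes across each side sum to zero. Integral bases of $Z_0$ and $Z$ give a chart with values in $\R^{10}$. It is injective because $u=(1,1,1,1)$ separates the sheets. With weights one, $X$ is a tropical space.
\end{const}

\begin{prop}\label{prop:asym}
Every open subset of $X$ has Poincar\'e duality, but $h^{1,0}(X)=0$ and $h^{0,1}(X)=1$.
\end{prop}

\begin{proof}
The local-to-global argument in the proof of \cite[Theorem 2]{JSS} reduces the first claim to small neighbourhoods $U$ of a branch point. We first show that every closed $(p,0)$-form on the punctured neighbourhood extends to $U$. Forms invariant under the covering involution come from $\Gamma_1\times\Gamma_2$, where they extend because $H_c^{p,1}$ of a two-dimensional matroidal fan vanishes \cite[Section 4.2]{JSS}. So consider anti-invariant forms.

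For $p=0$ there are none, since $A$ has rank two and hence the link is connected. For $p=1$ they are given by two elements of $Z$, and they are differentials of the chart functions. For $p=2$ they are given by coefficients $f_{ij}$ on the copies $\epsilon=1$, subject to
\[
\sum_jf_{ij}=0,\qquad\sum_iA_{ij}f_{ij}=0 .
\]
These eight conditions are independent, so the solutions form a space of dimension eight. Wedge products of differentials of chart functions give the solutions $u_iw_j$ and $w_iA_{ij}u_j$. The former span a space of dimension six and do not depend on the sign of $i$. The latter, for $w_{(a,s)}=(-1)^a$, span a plane and are odd in that sign. So all solutions extend.

Hence $\mathcal F^0,\mathcal F^1,\mathcal F^2$ have stalks of dimensions $1,10,17$ at the branch point. The dimensions are $1,4,3$ on each of the $16$ rays and $1,2,1$ on each of the $32$ quadrants. The groups $H_c^{p,q}(U)$ are computed by the cellular complex of these stalks. By the extension property this complex is exact in degrees $0$ and $1$. Counting dimensions, $H_c^{p,2}(U)$ has dimension $17,10,1$ for $p=0,1,2$.

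The duality map $H^{p,0}(U)\to H_c^{2-p,2}(U)^*$ is injective, as one sees by testing against forms supported in a single quadrant. So it is bijective. Since $H^{p,q}(U)=0$ for $q>0$, the set $U$ has Poincar\'e duality.

The space $X$ retracts onto the two copies of the bounded edge, which form a circle. So $h^{0,1}(X)=1$. A closed $(1,0)$-form on $X$ vanishes in all unbounded directions, by the compatibility condition at infinity. At a branch point it is therefore given by elements of $Z$ and $Z_0$ which are supported on at most one label. Such elements are zero. Every rectangle contains a branch point, so $h^{1,0}(X)=0$.
\end{proof}

\begin{thebibliography}{HSWW}

\bibitem[AP]{AP} O.~Amini and M.~Piquerez, \emph{Hodge theory for tropical varieties}, arXiv:2007.07826.

\bibitem[BH]{BH} A.~Borel and G.~Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. 298 (1978).

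\bibitem[Car]{Car} D.~Cartwright, \emph{Combinatorial tropical surfaces}, preprint, 2015.

\bibitem[CCFM]{CCFM} A.~Calabri, C.~Ciliberto, F.~Flamini and R.~Miranda, \emph{On the $K^2$ of degenerations of surfaces and the multiple point formula}, Ann. of Math. 165 (2007).

\bibitem[CL]{CL} R.~Cheng and W.~Lin, \emph{Inequalities for Chow polynomials and Chern numbers of matroids}, arXiv:2603.21680.

\bibitem[dS]{dS} E.~de Shalit, \emph{Residues on buildings and de Rham cohomology of $p$-adic symmetric domains}, Duke Math. J. 106 (2001).

\bibitem[Eas]{Eas} R.~Easton, \emph{Surfaces violating Bogomolov--Miyaoka--Yau in positive characteristic}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[EFU]{EFU} S.~Eterovi\'c, F.~Figueroa and G.~Urz\'ua, \emph{On the geography of line arrangements}, Adv. Geom. 22 (2022).

\bibitem[GK]{GK} E.~Gro{\ss}e-Kl\"onne, \emph{Acyclic coefficient systems on buildings}, Compos. Math. 141 (2005).

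\bibitem[GS]{GS} A.~Gross and F.~Shokrieh, \emph{A sheaf-theoretic approach to tropical homology}, J. Algebra 635 (2023).

\bibitem[HSWW]{HSWW} S.~Hiatt, C.~Simpson, B.~Wang and C.~Wu, \emph{Topology and Euler characteristics of tropical varieties}, arXiv:2606.10817.

\bibitem[IKMZ]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin and I.~Zharkov, \emph{Tropical homology}, Math. Ann. 374 (2019).

\bibitem[Jel]{Jel} P.~Jell, \emph{Tropical cohomology with integral coefficients for analytic spaces}, in Facets of Algebraic Geometry, Cambridge University Press, 2022.

\bibitem[JSS]{JSS} P.~Jell, K.~Shaw and J.~Smacka, \emph{Superforms, tropical cohomology, and Poincar\'e duality}, Adv. Geom. 19 (2019).

\bibitem[KS]{KS} D.~Kotschick and S.~Schreieder, \emph{The Hodge ring of K\"ahler manifolds}, Compos. Math. 149 (2013).

\bibitem[Lan]{Lan} A.~Langer, \emph{Bogomolov's inequality for Higgs sheaves in positive characteristic}, Invent. Math. 199 (2015).

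\bibitem[Liu]{Liu} Y.~Liu, \emph{Monodromy map for tropical Dolbeault cohomology}, Algebr. Geom. 6 (2019).

\bibitem[Mum]{Mum} D.~Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979).

\bibitem[MZ]{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical eigenwave and intermediate Jacobians}, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014.

\bibitem[Nak]{Nak} C.~Nakayama, \emph{Degeneration of $\ell$-adic weight spectral sequences}, Amer. J. Math. 122 (2000).

\bibitem[Per]{Per} U.~Persson, \emph{On degenerations of algebraic surfaces}, Mem. Amer. Math. Soc. 189 (1977).

\bibitem[RZ]{RZ} M.~Rapoport and T.~Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. 68 (1982).

\bibitem[Sch]{Sch} S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geom. Topol. 19 (2015).

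\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, Ann. of Math. Studies 70 (1971).

\bibitem[SS]{SS} P.~Schneider and U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).

\bibitem[Szp]{Szp} L.~Szpiro, \emph{Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov}, Ast\'erisque 64 (1979).

\bibitem[Zha]{Zha} I.~Zharkov, \emph{The Orlik--Solomon algebra and the Bergman fan of a matroid}, J. G\"okova Geom. Topol. 7 (2013).

\end{thebibliography}

\end{document}
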